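\documentclass[aps,prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\allowdisplaybreaks[1]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Li}{\operatorname{Li}_2}

\begin{document}

\title{Exact circular polarization of scalar induced gravitational waves in parity-violating symmetric teleparallel gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar induced gravitational waves (SIGWs) can probe parity violation in the early universe. Earlier studies in symmetric teleparallel gravity found that bounds on wave propagation leave only a negligible effect. We show that a constant parity-violating coupling $g_0$, which is the simplest case of the same model, satisfies these bounds and gives an effect of order one. We obtain the radiation-era kernel to all orders in $g_0$, including the perturbations of the connection. The degree of circular polarization is exactly $\tanh(8\pi g_0)$ above the sound resonance, and it tends to the same value in the infrared tail. This value is independent of the shape of the scalar spectrum and of the parity-even coupling, and it equals $0.85$ for $g_0=0.05$. Any nonzero $g_0$ also removes the logarithmic divergence at the resonance. For $g_0=0$ we evaluate the connection contribution in closed form, and we find that the second resonance reported earlier is absent when the connection perturbation decays.
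\end{abstract}

\maketitle

\section{Introduction}

Since the first observation of a binary merger \cite{LIGO}, gravitational waves (GWs) have become a tool for testing gravity. A promising cosmological signal is the background of scalar induced gravitational waves (SIGWs), which curvature perturbations generate at second order when they enter the horizon \cite{Ananda,Baumann,DomenechRev}. In general relativity (GR) the radiation-era kernel is known in closed form \cite{Espinosa,Kohri}. For a scalar spectrum concentrated at $k_p$, it has a logarithmic resonance at $k=2k_p/\sqrt3$.

Parity violation can give this background a net circular polarization, which a network of space-based detectors could measure \cite{Seto}. Polarized SIGWs have been studied in Chern-Simons gravity \cite{ZFGCS}, in more general scalar-tensor theories \cite{FZG,FFG}, and for parity-odd scalar trispectra \cite{Raga}. Chabour, Dom\`enech, Ganz and Tr\"ankle recently showed that, for chiral sources of finite duration and waves that propagate as in GR, the polarization vanishes linearly in $k$ in the infrared \cite{Chabour}.

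Symmetric teleparallel gravity \cite{BHK} admits a parity-violating (PV) term $g\,\widetilde QQ$ with only two derivatives \cite{Conroy,LiZhao}. This term causes velocity birefringence and makes one helicity tachyonic at long wavelengths, even when $g$ is constant \cite{Ganz}. It has been used to produce chiral waves during inflation \cite{ZLF}. Zhang, Feng and Gao \cite{ZFG} computed the SIGWs in this theory, adding a parity-even coupling $c_4$ so that the perturbations of the connection obey linear equations of motion (EOMs). They chose a time-dependent $g$ for which the wave speed is constant, and they integrated the connection terms numerically. They concluded that the PV effect is negligible and that the connection produces a second resonance at $k=(1+1/\sqrt3)k_p$. Related calculations exist for the Nieh-Yan term \cite{ZFGNY} and for a non-minimally coupled boundary term \cite{Zhang25}. In the latter the PV contribution was again found to be negligible.

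In this paper we solve the model of Ref.~\cite{ZFG} for a constant coupling $g=g_0$, without expanding in $g_0$ or $c_4$. The scale of birefringence is then proportional to the Hubble rate. It is tiny today, but it is equally important for every mode at horizon entry. Our main result is that the degree of circular polarization is
\begin{equation}\label{main}
\Pi=\tanh(8\pi g_0),
\end{equation}
exactly above the sound resonance and asymptotically in the infrared. The propagation bounds used in Ref.~\cite{ZFG} allow $|\Pi|>0.99$. We also show that the resonance becomes finite. In the parity-even limit we give the kernel in closed form and show that it is analytic at the reported second resonance.

The model, the decay condition on the connection and the first derivation of the cubic action are due to Ref.~\cite{ZFG}. The amplification of one helicity by a Coulomb-type potential is familiar from gauge fields in axion inflation \cite{Anber}. What is new here, to our knowledge, is the exact treatment of the sourced problem. The source acts during the amplification and is itself chiral, so Eq.~\eqref{main} does not follow from the free mode functions alone.

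Section~\ref{sec2} defines the model, and Sec.~\ref{sec3} solves the linear scalar equations. Section~\ref{sec4} gives the EOM of the SIGWs and its Green's function. The spectra and the polarization are obtained in Sec.~\ref{sec5}, and Sec.~\ref{sec6} concludes. The appendices contain the source term, the evaluation of the kernel, and the extension to other equations of state.

\section{The symmetric teleparallel gravity with a constant parity-violating coupling}\label{sec2}

We use the signature $(+,-,-,-)$ and set $8\pi G=1$. A flat and torsion-free connection is determined by four functions $\xi^\mu$,
\begin{equation}
\Gamma^\rho{}_{\mu\nu}=\frac{\partial x^\rho}{\partial\xi^\sigma}\partial_\mu\partial_\nu\xi^\sigma ,
\end{equation}
and its non-metricity is $Q_{\rho\mu\nu}=\nabla_\rho g_{\mu\nu}$. The action is
\begin{equation}\label{action}
S=\int\dd^4x\sqrt{-g}\left(-\frac12\mathring R-\frac{c_4}{2}W-g_0\widetilde QQ\right)+S_{\rm m},
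\end{equation}
where $\mathring R$ is the Ricci scalar of the metric and
\begin{equation}
W=Q_\alpha{}^{\mu\alpha}Q^\beta{}_{\mu\beta}-Q_{\rho\mu\nu}Q^{\mu\rho\nu},\qquad
\widetilde QQ=\frac{\epsilon^{\mu\nu\rho\sigma}}{\sqrt{-g}}Q_{\mu\nu\alpha}Q_{\rho\sigma}{}^{\alpha}.
\end{equation}
Up to a boundary term, this is the gravitational action selected in Ref.~\cite{ZFG}, with $c_5=-1/2$, $c_4\ne0$, and the coupling $g(\varphi)=g_0e^{\alpha\varphi}$ taken at $\alpha=0$. We fix the sign of $c_4$ and choose $\epsilon^{0123}=-1$ so that our quadratic actions agree with those of that paper. The matter is a minimally coupled radiation fluid with sound speed $1/\sqrt3$, which is the system described by the transfer function used there.

In the coordinates $\xi^\mu$, known as the coincident gauge, the connection vanishes and
\begin{align}
W&=g_{\mu\nu}\left(\partial_\alpha g^{\alpha\mu}\partial_\beta g^{\beta\nu}-\partial_\alpha g^{\beta\mu}\partial_\beta g^{\alpha\nu}\right),\label{Wc}\\
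\sqrt{-g}\,\widetilde QQ&=\epsilon^{\mu\nu\rho\sigma}g^{\alpha\beta}\partial_\mu g_{\nu\alpha}\partial_\rho g_{\sigma\beta}.\label{PVc}
\end{align}
Under $g_{\mu\nu}\to\Lambda(\xi)g_{\mu\nu}$, the derivatives of $\Lambda$ cancel between the two terms of Eq.~\eqref{Wc}, and they drop out of Eq.~\eqref{PVc} by antisymmetry. Both Lagrangian densities are therefore just multiplied by $\Lambda$. In particular, their first variations vanish at $g_{\mu\nu}=a^2\eta_{\mu\nu}$, so the background evolves as in GR.

\section{The cosmological perturbations}\label{sec3}

In the Newtonian gauge we write
\begin{gather}
\dd s^2=a^2\left[e^{2\phi}\dd\tau^2-e^{-2\psi}(\delta_{ij}+h_{ij})\dd x^i\dd x^j\right],\label{metric}\\
\xi^0=\tau+C,\qquad \xi^i=x^i+\partial_iD .
\end{gather}
Only scalar modes are present at first order, and the transverse-traceless (TT) field $h_{ij}$ is of second order. A prime denotes $\partial_\tau$, and $\HH=a'/a$.

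\subsection{The EOMs of the linear scalar perturbations}

The PV term does not enter the linearized equations for a scalar mode, since no scalar, vector or symmetric tensor can be built from one wave vector and one $\epsilon_{ijk}$. For the $W$ term, put $g^{\mu\nu}=a^{-2}(\eta^{\mu\nu}+s^{\mu\nu})$ in Eq.~\eqref{Wc}. At quadratic order,
\begin{equation}
\sqrt{-g}\,W=a^2\eta_{\mu\nu}\partial_\alpha\left(s^{\alpha\mu}\partial_\beta s^{\beta\nu}-s^{\beta\mu}\partial_\beta s^{\alpha\nu}\right),
\end{equation}
and integration by parts gives
\begin{equation}\label{SW2}
S_W^{(2)}=-2c_4\int\dd^4x\,a^2\HH\,s^{0i}\left(\partial_is^{00}+\partial_js^{ij}\right).
\end{equation}
Up to a multiple of $\eta^{\mu\nu}$, which drops out, the scalar modes have $s^{00}=2C'-2\phi$, $s^{0i}=\partial_i(D'-C)$ and $s^{ij}=-2\psi\delta_{ij}-2\partial_i\partial_jD$. Hence $S^{(2)}_W=-4c_4\int\dd^4x\,Y\nabla^2\chi$, where
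\begin{equation}
\chi=a^2\HH(D'-C),\qquad Y=\phi+\psi-C'+\nabla^2D .
\end{equation}

Variation with respect to $C$ and $D$ gives $\chi'=a^2\HH Y$ and $(a^2\HH Y)'=\nabla^2\chi$. Variation with respect to the traceless part of $s^{ij}$ gives the anisotropic stress.\footnote{The corresponding relation in Ref.~\cite{ZFG} has a different numerical coefficient. We only use the fact that it is nonzero.} Thus
\begin{equation}\label{chi}
\chi''-\nabla^2\chi=0,\qquad \psi-\phi=\frac{4c_4\chi}{a^2}.
\end{equation}
Each Fourier mode of $\chi$ is a combination of $\cos k\tau$ and $\sin k\tau$. Since $a\propto\tau$, the potentials can remain bounded as $\tau\to0$ only if $\chi=0$. The relation $C=D'$, adopted as a special solution in Ref.~\cite{ZFG}, is therefore forced by regularity.

It follows that $Y=0$ as well, so every first variation of Eq.~\eqref{SW2} vanishes. The metric and the fluid obey the linear equations of GR, and
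\begin{equation}\label{ED}
\phi=\psi,\qquad C=D',\qquad D''-\nabla^2D=2\phi .
\end{equation}

\subsection{The transfer functions}

For the adiabatic mode, let $\phi_{\bm k}=\frac23\zeta_{\bm k}T_\phi(x)$ and $D_{\bm k}=\frac23\zeta_{\bm k}T_D(x)/k^2$. Here $\zeta$ is the primordial curvature perturbation and $x=k\tau$. A dot will denote $\partial_x$. The standard solution $T_\phi=3j_1(z)/z$, with $z=x/\sqrt3$, has the Fourier representation
\begin{equation}\label{Tphi}
T_\phi(x)=\frac{3\sqrt3}{4}\int_{-1/\sqrt3}^{1/\sqrt3}\dd\alpha\,(1-3\alpha^2)e^{-i\alpha x}.
\end{equation}
As in Ref.~\cite{ZFG}, we require $D$ to decay at late times. The unique decaying solution of $\ddot T_D+T_D=2T_\phi$ is
\begin{equation}\label{TD}
T_D(x)=\frac{3\sqrt3}{2}\int_{-1/\sqrt3}^{1/\sqrt3}\dd\alpha\,\frac{1-3\alpha^2}{1-\alpha^2}\,e^{-i\alpha x},
\end{equation}
with initial value $T_0\equiv T_D(0)=9-3\sqrt3\ln(2+\sqrt3)$.

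By uniqueness, this is the function written in Ref.~\cite{ZFG} in terms of $\sin x$, $\cos x$ and the sine and cosine integrals. Equation~\eqref{TD} shows that it contains no frequency above $1/\sqrt3$. Both transfer functions are real and even. Their Fourier densities vanish at the endpoints, so two integrations by parts show that $T_\phi$, $T_D$, each of their derivatives, and $\dot T_D/x$ are $O\big((1+x)^{-2}\big)$ for $x\ge0$.

\section{The scalar induced gravitational waves}\label{sec4}

\subsection{The EOM of the SIGWs}

Define $(\curl h)_{ij}=\epsilon_{ikl}\partial_kh_{lj}$ with $\epsilon_{123}=1$. We expand $h_{ij}$ in normalized circular polarization tensors $e^A_{ij}$, on which $\curl$ has the eigenvalue $\lambda^Ak$, with $\lambda^R=1$ and $\lambda^L=-1$. Write
\begin{equation}\label{hsol}
h^A_{\bm k}=\frac{4}{k^2}\int\frac{\dd^3p}{(2\pi)^{3/2}}\,e^{A*}_{ij}p_ip_j\,\zeta_{\bm p}\zeta_{\bm q}\,I^A(u,v,x),
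\end{equation}
where $\bm q=\bm k-\bm p$, $u=p/k$ and $v=q/k$. The tensor equation derived in Appendix~\ref{appA} is
\begin{equation}\label{EOM}
\left(\partial_x^2+1-\frac{2\eta}{x}\right)(xI^A)=xf,\qquad \eta=8g_0\lambda^A,
\end{equation}
with $I^A\to0$ as $x\to0$. To express the source, set
\begin{gather}
t_u=T_\phi(ux),\qquad d_u=\frac{T_D(ux)}{u^2},\qquad \mu=\frac{1-u^2-v^2}{2},\\
X=t_u\dot d_v+t_v\dot d_u,\qquad Z=\dot d_u\dot d_v-\mu\,d_ud_v .
\end{gather}
Then $f=f_{\rm GR}+c_4f_W+\eta f_{\rm PV}$, where
\begin{align}
f_{\rm GR}&=\frac49\left[t_ut_v+\frac12(t_u+x\dot t_u)(t_v+x\dot t_v)\right],\label{fGR}\\
f_W&=\frac49(\mu+v^2)\,d_v\left(\ddot d_u+\frac2x\dot d_u+\mu d_u\right)+(u\leftrightarrow v),\label{fW}\\
f_{\rm PV}&=\frac29\left[\frac Zx+X-\mu\,\partial_x(d_ud_v)\right].\label{fPV}
\end{align}
We also use the notation
\begin{equation}
\hat u=\frac u{\sqrt3},\qquad \hat v=\frac v{\sqrt3},\qquad \omega_\pm=\hat u\pm\hat v .
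\end{equation}
Momentum conservation gives $|\omega_-|\le1/\sqrt3$, and the sound resonance lies at $\omega_+=1$. The function $xf$ is bounded. At large $x$ we have $f_W,f_{\rm PV}=O(x^{-4})$ and
\begin{equation}\label{flate}
xf=\frac{3}{uv}\,\frac{\cos\omega_-x-\cos\omega_+x}{x}+O(x^{-2}).
\end{equation}

\subsection{The Green's function}

The homogeneous part of Eq.~\eqref{EOM} is the $s$-wave Coulomb equation. Let $H^+_\eta=G_0+iF_0$ be its standard outgoing solution \cite[\S33.2]{DLMF}. It is bounded on $(0,\infty)$ and behaves as $e^{i(x-\eta\ln2x+{\rm const})}[1+O(1/x)]$ at large $x$. Its real and imaginary parts satisfy $G_0\dot F_0-F_0\dot G_0=1$, and \cite[\S33.7]{DLMF}
\begin{equation}\label{Hrep}
H^+_\eta(x)=\NN_\eta^{1/2}e^{ix}\int_0^\infty\dd t\,e^{-t}t^{i\eta}(t-2ix)^{-i\eta},\qquad
\NN_\eta=\frac{e^{2\pi\eta}-1}{2\pi\eta}.
\end{equation}
The constant $\NN_\eta$ is the inverse of the Gamow-Sommerfeld factor.

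The retarded solution of Eq.~\eqref{EOM} is
\begin{equation}
xI^A={\rm Im}\left[H^+_\eta(x)\int_0^x\dd\bar x\,H^+_\eta(\bar x)^*\,\bar xf(\bar x)\right].
\end{equation}
By Eq.~\eqref{flate}, the integral converges as $x\to\infty$ whenever $\omega_+\ne1$. The late-time oscillation average is then
\begin{equation}\label{Kdef}
\overline{(xI^A)^2}=\frac12\NN_\eta|K_\eta|^2,\qquad
K_\eta(u,v)=\NN_\eta^{-1/2}\int_0^\infty\dd x\,H^+_\eta(x)\,xf(x).
\end{equation}

\subsection{The observational constraints}\label{secobs}

On a general background, the dispersion relation is $\omega_A^2=k^2-16g_0\lambda^A\HH k$. The physical scale of birefringence is therefore
\begin{equation}
M_{\rm PV}=16|g_0|H,
\end{equation}
where $H$ is the Hubble rate. Reference~\cite{ZFG} applies two bounds. The first is $|c_{\rm gw}-1|\lesssim10^{-15}$ from GW170817 \cite{GRB}. At $100$~Hz our phase velocity differs from unity by about $3\times10^{-20}|g_0|$, far below this limit.

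The second bound is $M_{\rm PV}<6.5\times10^{-42}$~GeV at 90\% confidence, obtained from black hole mergers at redshifts $z\lesssim1$ \cite{Wu}. In that range $H\lesssim1.8H_0$, with $H_0\simeq1.44\times10^{-42}$~GeV. Hence $M_{\rm PV}$ stays below the limit along the whole line of sight if
\begin{equation}\label{bound}
|g_0|\lesssim0.15 .
\end{equation}
This is an estimate from the published limit, and it allows $|\eta|\sim1$. In Ref.~\cite{ZFG} the comoving scale $aM_{\rm PV}$ was instead held constant, so that the same limit suppressed the effect at all times.

\section{The power spectra of the SIGWs}\label{sec5}

For Gaussian $\zeta$ with spectrum $\mathcal P_\zeta$, the usual contraction of Eq.~\eqref{hsol} \cite{Kohri,ZFG} gives the late-time energy fraction in each helicity,
\begin{equation}\label{Omega}
\Omega^A(k)=\frac{\NN_\eta}{6}\int_0^\infty\!\dd u\int_{|1-u|}^{1+u}\!\dd v
\left[\frac{4u^2-(1+u^2-v^2)^2}{4uv}\right]^2|K_\eta|^2\,\mathcal P_\zeta(uk)\mathcal P_\zeta(vk).
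\end{equation}
The degree of circular polarization is $\Pi=(\Omega^R-\Omega^L)/(\Omega^R+\Omega^L)$. Deep inside the horizon both helicities redshift in the same way, so $\Pi$ is preserved. For the monochromatic spectrum $\mathcal P_\zeta=\mathcal A_\zeta\,\delta(\ln k/k_p)$, with $\tilde k=k/k_p$, we have
\begin{equation}\label{mono}
\Omega^A=\frac{\mathcal A_\zeta^2\NN_\eta}{6\tilde k^2}\left(1-\frac{\tilde k^2}{4}\right)^2\left|K_\eta(\tilde k^{-1},\tilde k^{-1})\right|^2\Theta(2-\tilde k).
\end{equation}

\subsection{The integral kernel}

Define, with the principal branch and ${\rm Im}\,\omega>0$,
\begin{equation}
E_\eta(\omega)=\left(\frac{\omega-1}{\omega+1}\right)^{i\eta},\qquad
\FF(\omega)=\int_0^\infty\dd x\,xf(x)e^{i\omega x}.
\end{equation}
In the quadrant ${\rm Re}\,\omega\ge1$, ${\rm Im}\,\omega\ge0$, the function $E_\eta$ is bounded and $E_\eta-1=O(1/|\omega|)$. Let $\gamma$ be the ray from $1$ to $1+i\infty$. The substitution $t=-ix(\omega-1)$ turns Eq.~\eqref{Hrep} into $H^+_\eta=-i\NN_\eta^{1/2}x\int_\gamma\dd\omega\,E_\eta e^{i\omega x}$. Therefore
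\begin{equation}\label{K}
K_\eta=-\int_\gamma\dd\omega\,E_\eta(\omega)\,\partial_\omega\FF(\omega),\qquad
\FF=\FF_{\rm GR}+c_4\FF_W+i\eta\FF_{\rm PV}.
\end{equation}
We justify the exchange of integrals after giving the three parts of $\FF$.

The GR part is the known kernel \cite{Espinosa,Kohri} at a general frequency. In the form recalled in Appendix~\ref{appB}, it is
\begin{equation}\label{FGR}
\FF_{\rm GR}=\int_{-1}^1\frac{s^2\,\dd s}{\varpi_s^2-\omega^2}=\frac3{uv}\left(\frac{y^2}{2}\ln\frac{y+1}{y-1}-y\right),
\end{equation}
where $\varpi_s^2=(u^2+v^2-2uvs)/3$ and $y=(u^2+v^2-3\omega^2)/(2uv)$. Its derivative is
\begin{equation}\label{dFGR}
\frac{uv}{3}\partial_\omega\FF_{\rm GR}=\frac{\omega}{\omega^2-\omega_+^2}-\frac{\omega}{\omega^2-\omega_-^2}-\frac{3\omega}{uv}\left(y\ln\frac{y+1}{y-1}-2\right).
\end{equation}
For the other two parts, Eq.~\eqref{TD} gives
\begin{equation}\label{m}
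d_u=\int_{-\hat u}^{\hat u}\dd\alpha\,m_u(\alpha)e^{-i\alpha x},\qquad
m_u(\alpha)=\frac{3}{2\hat u^3}\,\frac{\hat u^2-\alpha^2}{u^2-\alpha^2},
\end{equation}
and $t_u$ has the density $(u^2-\alpha^2)m_u/2$. Let $\langle\cdots\rangle$ denote the integral over $|\alpha|\le\hat u$ and $|\beta|\le\hat v$ with weight $m_u(\alpha)m_v(\beta)$. Equations~\eqref{fW} and \eqref{fPV} then give
\begin{align}
\FF_W&=\frac49\left\langle\frac{(\mu+v^2)\alpha^2+(\mu+u^2)\beta^2-\mu}{(\omega-\alpha-\beta)^2}+2\,\frac{(\mu+v^2)\alpha+(\mu+u^2)\beta}{\omega-\alpha-\beta}\right\rangle,\label{FW}\\
\FF_{\rm PV}&=\frac19\left\langle\frac{v^2\alpha+u^2\beta-(2\mu+\alpha\beta)(\alpha+\beta)}{(\omega-\alpha-\beta)^2}-2\,\frac{\mu+\alpha\beta}{\omega-\alpha-\beta}\right\rangle.\label{FPV}
\end{align}

To justify Eq.~\eqref{K}, insert $e^{-\epsilon x}$ in Eq.~\eqref{Kdef}. The double integral is then absolutely convergent and gives Eq.~\eqref{K} with $\FF(\omega+i\epsilon)$. Since $xf$ is bounded, $\partial_\omega\FF=O(|\omega|^{-2})$ at the far end of $\gamma$. Near $\omega=1$, the GR part is bounded for $\omega_+\neq1$ by Eq.~\eqref{dFGR}. The other two parts are bounded throughout the upper half-plane, because $x^2f_W$ and $x^2f_{\rm PV}$ are integrable. The limit $\epsilon\to0$ now follows from Abel's theorem on one side and dominated convergence on the other.

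\subsection{The polarization above the resonance}\label{secUV}

Equations~\eqref{FGR}, \eqref{FW} and \eqref{FPV} show that $\FF_{\rm GR}$, $\FF_W$ and $\FF_{\rm PV}$ are analytic outside the interval $[-\omega_+,\omega_+]$ and vanish at infinity. They are real on the rest of the real axis, and they do not depend on $\eta$.

If $\omega_+<1$, we can therefore rotate $\gamma$ onto the real axis:
\begin{equation}\label{Kreal}
K_\eta=-\int_1^\infty\dd\omega\left(\frac{\omega-1}{\omega+1}\right)^{i\eta}\partial_\omega\left(\FF_{\rm GR}+c_4\FF_W+i\eta\FF_{\rm PV}\right).
\end{equation}
Here $i$ and $\eta$ occur only in the product $i\eta$. It follows that
\begin{equation}\label{sym}
K_{-\eta}(u,v)=K_\eta(u,v)^*\qquad(u+v<\sqrt3).
\end{equation}

Suppose that $\mathcal P_\zeta$ vanishes above some $k_{\max}$, and let $k>2k_{\max}/\sqrt3$. Then Eq.~\eqref{sym} holds on the whole support of the integrand in Eq.~\eqref{Omega}, and the integral is the same for both helicities. Since $\NN_\eta/\NN_{-\eta}=e^{2\pi\eta}$, we obtain
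\begin{equation}\label{UV}
\boxed{\;\Omega^R=e^{16\pi g_0}\,\Omega^L,\qquad \Pi=\tanh(8\pi g_0)\qquad\text{for }k>\frac{2k_{\max}}{\sqrt3},\;}
\end{equation}
where the second equality applies wherever the signal is nonzero. This holds for all $g_0$ and $c_4$, and for any shape of $\mathcal P_\zeta$ below $k_{\max}$. For a monochromatic spectrum it covers the whole upper side of the peak, $2/\sqrt3<\tilde k<2$.

The couplings $g_0=0.01$, $0.05$ and $0.1$, all within the range \eqref{bound}, give $\Pi\simeq0.25$, $0.85$ and $0.99$. Appendix~\ref{appC} gives a second derivation, valid for any constant equation of state $0<w<1$, with the result $\Pi=\tanh[16\pi g_0/(1+3w)]$.

\subsection{The infrared tail}

We now take $u\to\infty$ at fixed $\eta$ and $c_4$. All estimates below are uniform in $|u-v|\le1$.

We have $|\mu+v^2|\le v$, $|\mu+u^2|\le u$ and $|\mu|\le uv$. Together with the decay of the transfer functions, these give
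\begin{equation}
x|f_W|+x|f_{\rm PV}|\le\frac{\rm const}{u^2(1+ux)^3}.
\end{equation}
Since $H^+_\eta$ is bounded, these two sources contribute $O(u^{-3})$ to $K_\eta$.

The GR source contributes
\begin{equation}\label{split}
\FF_{\rm GR}(1+i0)-\int_\gamma\dd\omega\,(E_\eta-1)\,\partial_\omega\FF_{\rm GR}.
\end{equation}
On the part of $\gamma$ with $|\omega|\le u/2$, Eq.~\eqref{dFGR} gives
\begin{equation}
\frac{uv}{3}\partial_\omega\FF_{\rm GR}=-\frac{\omega}{\omega^2-\omega_-^2}+O\!\left(\frac{|\omega|}{u^2}\ln\frac{u}{|\omega|}\right).
\end{equation}
On the rest of $\gamma$ we have ${\rm Re}\,\omega^2\le0$. Changing the variable from $s$ to $\varpi_s$ in Eq.~\eqref{FGR}, we find
\begin{equation}
\left|\frac{uv}{3}\partial_\omega\FF_{\rm GR}\right|\le2|\omega|\int_0^\infty\frac{\varpi\,\dd\varpi}{|\omega|^4+\varpi^4}=\frac{\pi}{2|\omega|}.
\end{equation}
Because $E_\eta-1=O(1/|\omega|)$, replacing $\frac{uv}3\partial_\omega\FF_{\rm GR}$ by $-\omega/(\omega^2-\omega_-^2)$ on all of $\gamma$ changes Eq.~\eqref{split} by $O(u^{-3})$. The remaining integral can be rotated onto the real axis, and we obtain
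\begin{gather}
K_\eta=\frac{3}{uv}\left[\frac12\ln\frac{4uv}{3-(u-v)^2}-1+\frac{i\pi}{2}+B_\eta+O(u^{-1})\right],\label{KIR}\\
B_\eta=\int_1^\infty\frac{(E_\eta-1)\,\omega\,\dd\omega}{\omega^2-\omega_-^2}.
\end{gather}

The term $B_\eta$ is bounded and satisfies $B_{-\eta}=B_\eta^*$. The real parts of the bracket for the two helicities therefore agree up to $O(1/u)$ and grow as $\ln u$, while the imaginary parts stay bounded. Hence $|K_\eta|^2/|K_{-\eta}|^2=1+O(1/\ln^2u)$.

Let $\mathcal P_\zeta$ be supported in an interval $[k_{\min},k_{\max}]$ with $k_{\min}>0$. Then $u,v\ge k_{\min}/k$ in Eq.~\eqref{Omega}, and the weight multiplying $|K_\eta|^2$ is nonnegative. As $k\to0$, it follows that
\begin{equation}\label{IR}
\boxed{\;\Pi=\tanh(8\pi g_0)+O\!\left(\frac{1}{\ln^2(k_{\min}/k)}\right),\qquad
\frac{\Omega^R+\Omega^L}{\Omega_{\rm GR}}\to\frac{\sinh(16\pi g_0)}{16\pi g_0}.\;}
\end{equation}
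The second limit is approached with a relative error $O(1/\ln(k_{\min}/k))$. For the monochromatic spectrum $\omega_-=0$, and the substitution $s=(\omega-1)/(\omega+1)$ gives
\begin{equation}
B_\eta=2\int_0^1\frac{s^{i\eta}-1}{1-s^2}\,\dd s=\psi_0\!\left(\frac12\right)-\psi_0\!\left(\frac{1+i\eta}{2}\right),
\end{equation}
where $\psi_0$ is the digamma function.

Equation~\eqref{IR} is consistent with Ref.~\cite{Chabour}, which assumes the Green's function of GR. The chiral source is suppressed by a power of $k$ here too. The polarization survives because each long wave is amplified or damped, according to its helicity, when it enters the horizon.

\subsection{The resonance}

Let $\eta\ne0$, and let $\delta=1-\omega_+$ tend to zero at fixed $u-v$. By Eq.~\eqref{dFGR}, we can write
\begin{equation}
\partial_\omega\FF=\frac{3}{2uv}\left(\frac1{\omega-\omega_+}-\frac1{\omega+1}\right)+r(\omega).
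\end{equation}
On $\gamma$, uniformly in small $\delta$, the remainder $r$ is $O(1+|\ln{\rm Im}\,\omega|)$ near $\omega=1$ and $O(|\omega|^{-2})$ at infinity. Its contribution to Eq.~\eqref{K} is therefore continuous at $\delta=0$.

In the first term, put $s=(\omega-1)/(\omega+1)$ and $s_0=\delta/(2-\delta)$. The path passes above the real $s$ axis, and the integral of $E_\eta$ times the parenthesis becomes
\begin{equation}
\int_0^1\frac{s^{i\eta}\,\dd s}{s+s_0+i0}=\frac1{i\eta}-\frac{\pi\,(s_0+i0)^{i\eta}}{i\sinh\pi\eta}+O(s_0).
\end{equation}
To see this, start from $\int_0^\infty s^b\dd s/(s+s_0)=-\pi s_0^b/\sin\pi b$ for $-1<{\rm Re}\,b<0$, subtract the part with $s>1$ expanded in $s_0$, and continue to $b=i\eta$. We conclude that
\begin{equation}\label{res}
K_\eta=K_\eta^{(0)}+\frac{3\pi}{2i\,uv\sinh\pi\eta}\left|\frac\delta2\right|^{i\eta}e^{-\pi\eta\,\Theta(-\delta)}+o(1),
\end{equation}
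where $K^{(0)}_\eta$ is finite and the same on both sides of the resonance.

The monochromatic spectrum is thus bounded near $\tilde k=2/\sqrt3$ for every $g_0\ne0$. The logarithm in the GR kernel is replaced by an oscillation with period $2\pi/|\eta|$ in $\ln|\delta|$. Physically, the Coulomb phase $\eta\ln2x$ slowly moves the wave out of step with its source. Equation~\eqref{res} also shows that the signal in Eq.~\eqref{UV} does not vanish identically.

\subsection{The connection contribution and the second peak}

When the PV term is negligible, as in Ref.~\cite{ZFG}, the kernel is $K_0=\FF_{\rm GR}(1+i0)+c_4\FF_W(1+i0)$. The second term is the one computed numerically there. In Appendix~\ref{appB} we obtain
\begin{gather}
\FF_W(1+i0)=\frac49\left[2J(u,v)+2J(v,u)-\frac{\mu T_0^2}{u^2v^2}\right],\label{KW}\\
J(u,v)=\frac{9}{8\hat u^3\hat v^3}\left[\Phi(1+\hat u)-\Phi(1-\hat u)-\frac43\hat u\hat v^3(T_0-2)\right].\label{J}
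\end{gather}
Here, with $\kappa=1+\hat u^2-v^2$,
\begin{align}
\Phi(z)={}&U(z)\ln\frac{z+\hat v}{z-\hat v}-\kappa\hat vz+\frac12\hat vz^3-\frac56\hat v^3z\nonumber\\
&+\kappa\hat v^2\sum_\pm\left[\Li\!\left(\frac{z-\hat v}{z\pm v}\right)-\Li\!\left(\frac{z+\hat v}{z\pm v}\right)\right],\label{Phi}\\
U(z)={}&\frac\kappa2(z^2-\hat v^2)-\frac14(z^2-\hat v^2)^2+\kappa\hat v^2\ln\frac{v^2-z^2}{2\hat v^2}.\label{U}
\end{align}
All functions take their principal values at $z+i0$.

Individual terms of Eq.~\eqref{Phi} diverge at $z=v$. For $u=v$ and $z=1-\hat u$, this is the point $\tilde k=1+1/\sqrt3$. The divergences cancel, because
\begin{equation}\label{Phiint}
\Phi(z)=\int_{-\hat v}^{\hat v}\frac{U(\beta)\,\dd\beta}{z-\beta}.
\end{equation}
The function $U$ is analytic near $[-\hat v,\hat v]$ and has double zeros at the endpoints, so $\Phi(z+i0)$ is real analytic except at $z=\pm\hat v$. In the allowed domain this occurs only at $\omega_+=1$, where the singularity has the mild form $\delta^2\ln\delta$. The connection therefore adds no resonance, and it leaves the coefficient of the logarithmic divergence unchanged.

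For general $g_0$, rescaling $\alpha$ by $u$ and $\beta$ by $v$ in Eqs.~\eqref{FW} and \eqref{FPV} shows that Eq.~\eqref{Kreal} is analytic in $u$ and $v$. The spectrum \eqref{mono} is then analytic throughout $2/\sqrt3<\tilde k<2$. It may have smooth local maxima there, but it has no resonance at $\tilde k=1+1/\sqrt3$.

A second resonance does appear if the decay condition is dropped. At $g_0=0$, adding $C_1\cos x$ to $T_D$ adds point masses at $\beta=\pm v$ to $m_v$. The logarithm in Eq.~\eqref{Jint} below then diverges at $\tilde k=1\pm1/\sqrt3$. In that case, however, Eq.~\eqref{ident} shows that $I^A$ also contains the term $-\frac49c_4Z$, which does not decay, so the tensor field is no longer purely radiation.

\section{Conclusion}\label{sec6}

We have computed the SIGWs in the theory \eqref{action} to all orders in its two couplings. The kernel is given by Eqs.~\eqref{K}--\eqref{FPV}. For a constant PV coupling, the degree of circular polarization equals $\tanh(8\pi g_0)$ above the resonance and tends to that value in the infrared. It can be close to unity within the propagation bounds of Sec.~\ref{secobs}. The suppression found in Refs.~\cite{ZFG,Zhang25} is therefore a property of the coupling function chosen there. We also found that parity violation makes the sound resonance finite, and that a decaying connection perturbation produces no second resonance.

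These results hold in classical second-order perturbation theory. The decay of $D$ is a boundary condition taken from Ref.~\cite{ZFG}, and we have not derived it from a model of inflation. Theories in this class have known problems with ghosts or strong coupling \cite{LiZhao,Ganz}, which our calculation does not resolve. We have compared $g_0$ only with the propagation bounds. Between the infrared tail and the resonance, the polarization follows from Eq.~\eqref{K}, but we have not reduced it to a simpler form.

The derivation in Appendix~\ref{appC} uses little of the specific model. It needs a birefringent term proportional to $\HH k$ and a decaying source whose frequencies lie below $k$ and which is invariant under $(x,\eta)\to(-x,-\eta)$. The same polarization law holds in any theory with these properties.

\appendix

\section{The source term of the SIGWs}\label{appA}

On the solution \eqref{ED}, the metric variations of the $W$ and PV terms vanish at zeroth and first order. Their second-order values are therefore gauge invariant \cite{Bruni}, and we may compute them in the coincident gauge. There the shift vanishes at first order because $C=D'$. Second-order scalars and vectors enter linearly and have no TT part. It is thus enough to consider
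\begin{equation}
\dd s^2=\Lambda\left[N^2(\dd\xi^0)^2-\gamma_{ij}\dd\xi^i\dd\xi^j\right],\qquad \Lambda=a^2(\tau)e^{-2\psi}.
\end{equation}
In this appendix, spatial indices on $D$ and $\phi$ denote derivatives, and $a(\tau)$ is arbitrary. To first order,
\begin{equation}
\Lambda=a^2(\xi^0)(1-2\phi-2\HH D'),\qquad N=1+2\phi-D'',\qquad \gamma_{ij}=\delta_{ij}-2D_{ij}.
\end{equation}
To second order, Eq.~\eqref{metric} gives $\gamma_{ij}=\partial_ix^l\partial_jx^l-\partial_i\tau\,\partial_j\tau+h_{ij}$, with derivatives taken with respect to $\xi^i$. The TT part of $\gamma_{ij}$ is therefore
\begin{equation}\label{hbar}
\bar h_{ij}=h_{ij}+\left[D_{il}D_{jl}-D_i'D_j'\right]^{\rm TT}.
\end{equation}

For zero shift, the time derivatives cancel in Eq.~\eqref{Wc}, leaving
\begin{equation}
\sqrt{-g}\,W=-\Lambda N\sqrt\gamma\,\gamma_{ij}\mathcal B^{ij},\qquad
\mathcal B^{ij}=\partial_k\gamma^{ki}\partial_l\gamma^{lj}-\partial_k\gamma^{li}\partial_l\gamma^{kj}.
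\end{equation}
Put $\gamma^{ij}=\delta_{ij}+2D_{ij}-\delta h_{ij}$, where $\delta h_{ij}$ is a TT variation. Then
\begin{equation}
\Lambda N\sqrt\gamma\,\gamma_{ij}=a^2\left[(1+\nu)\delta_{ij}-2D_{ij}+\delta h_{ij}\right],\qquad \nu=-D''-2\HH D'-\nabla^2D .
\end{equation}
The trace $\mathcal B^{ii}$ is a spatial divergence. The remaining terms give
\begin{equation}\label{dSW}
\frac{1}{a^2}\frac{\delta S_W}{\delta h_{ij}}=2c_4\left[\nabla^2D_i\nabla^2D_j-D_{ikl}D_{jkl}-\partial_k\left(\nu D_{ijk}-2D_{il}D_{jkl}\right)\right]^{\rm TT}.
\end{equation}

For the PV term, Eq.~\eqref{PVc} gives $S_{\rm PV}=-2g_0\int\dd^4\xi\,\Lambda\gamma^{mn}\gamma'_{im}(\curl\gamma)_{in}$. The curl of $D_{ij}$ vanishes, so the relevant terms are
\begin{equation}
S_{\rm PV}=\int\dd^4\xi\,a^2g_0\left[2\HH\bar h_{ij}+8D'_{il}D_{jl}-8(\phi+\HH D')D'_{ij}\right](\curl\bar h)_{ij}.
\end{equation}
We vary $\bar h_{ij}$, insert Eq.~\eqref{hbar}, and use $[A\,\partial_i\partial_jB]^{\rm TT}=-[\partial_iA\,\partial_jB]^{\rm TT}$. The result is
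\begin{equation}\label{dSPV}
\frac{1}{a^2}\frac{\delta S_{\rm PV}}{\delta h_{ij}}=4g_0\curl\left[\HH\left(h_{ij}+D_{il}D_{jl}+D_i'D_j'\right)+(D_{il}D_{jl})'+2\phi_iD_j'\right]^{\rm TT}.
\end{equation}
The Einstein-Hilbert and fluid terms contribute the standard expression \cite{Ananda,Baumann,DomenechRev}
\begin{equation}\label{dSGR}
-\frac14\left(h_{ij}''+2\HH h_{ij}'-\nabla^2h_{ij}\right)+\left[\phi_i\phi_j+\frac{(\phi_i'+\HH\phi_i)(\phi_j'+\HH\phi_j)}{\HH^2-\HH'}\right]^{\rm TT}.
\end{equation}
The tensor equation states that the sum of Eqs.~\eqref{dSW}, \eqref{dSPV} and \eqref{dSGR} vanishes.

In Fourier space, $\partial_iA\,\partial_jB$ projects onto $e^{A*}_{ij}p_ip_jA_{\bm p}B_{\bm q}$. Set $k=1$, so that $\bm p\cdot\bm q=\mu$ and $\bm k\cdot\bm q=\mu+q^2$. Apart from the factor $e^{A*}_{ij}p_ip_j$, the bracket in Eq.~\eqref{dSW} becomes
\begin{equation}
(\mu+q^2)(D_{\bm p}''+2\HH D_{\bm p}')D_{\bm q}+\left[2\mu(\mu+q^2)-\mu(\mu+p^2)\right]D_{\bm p}D_{\bm q}.
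\end{equation}
The part of the bracket in Eq.~\eqref{dSPV} that is quadratic in the scalars becomes
\begin{equation}
\HH(D'_{\bm p}D'_{\bm q}-\mu D_{\bm p}D_{\bm q})-\mu(D_{\bm p}D_{\bm q})'+2\phi_{\bm p}D'_{\bm q}.
\end{equation}
Symmetrizing in $\bm p$ and $\bm q$ and setting $\HH=1/\tau$ gives Eqs.~\eqref{EOM}--\eqref{fPV}.

After use of Eq.~\eqref{ED}, the source $f_W$ agrees with the $c_4$ terms of Ref.~\cite{ZFG}. Our PV source agrees with the position-space expression there up to an overall sign, and it differs from the Fourier-space expression there in factors of $u$ and $v$. Equation~\eqref{UV} is insensitive to these differences, since they do not change the parity of the source in $x$ or its frequency range.

\section{The evaluation of the kernel}\label{appB}

In terms of spherical Bessel functions of $x/\sqrt3$, we have $T_\phi=j_0+j_2$ and $T_\phi+x\dot T_\phi=j_0-2j_2$. This gives the product form of the GR source \cite{Domenech19}, which the addition theorem \cite[\S10.60]{DLMF} converts to a single integral:
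\begin{equation}
f_{\rm GR}=\frac23j_0(\hat ux)j_0(\hat vx)+\frac43j_2(\hat ux)j_2(\hat vx)=\int_{-1}^1\dd s\,s^2\,\frac{\sin\varpi_sx}{\varpi_sx}.
\end{equation}
Multiplying by $xe^{i\omega x}$ and integrating gives Eq.~\eqref{FGR}.

For the connection part, the equation $\ddot d_u+u^2d_u=2t_u$ implies
\begin{equation}
2X-\dot Z=(\mu+v^2)\dot d_ud_v+(\mu+u^2)d_u\dot d_v .
\end{equation}
Since $2\mu+u^2+v^2=1$, Eq.~\eqref{fW} can be written as
\begin{equation}\label{ident}
f_W=\frac49\left[2\dot X+\frac4xX-\left(\ddot Z+\frac2x\dot Z+Z\right)\right].
\end{equation}
Multiply by $xe^{ix}$ and integrate by parts. The terms in $Z$ leave only the boundary value $Z(0)=-\mu T_0^2/(u^2v^2)$. This gives Eq.~\eqref{KW} with
\begin{equation}
J(u,v)=\int_0^\infty\dd x\,(1-ix)e^{ix}\,t_u\dot d_v .
\end{equation}

From Eq.~\eqref{Tphi}, for ${\rm Im}\,\sigma>0$,
\begin{equation}
\int_0^\infty\dd x\,t_ue^{i\sigma x}=\frac{3i}{4\hat u^3}\left[(\hat u^2-\sigma^2)\ln\frac{\sigma+\hat u}{\sigma-\hat u}+2\hat u\sigma\right].
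\end{equation}
Apply $1-\partial_\sigma$, set $\sigma=1-\beta+i0$, and integrate against $-i\beta m_v(\beta)$, which is the density of $\dot d_v$. We find
\begin{equation}\label{Jint}
J=\frac{3}{4\hat u^3}\int\dd\beta\,\beta\,m_v(\beta)\left[(1+\hat u^2-\beta^2)\ln\frac{1+\hat u-\beta+i0}{1-\hat u-\beta+i0}-2\hat u(1+\beta)\right].
\end{equation}
The last term is evaluated with $\int\beta m_v\,\dd\beta=0$ and $\int\beta^2m_v\,\dd\beta=T_0-2$. For the first term, the function \eqref{U} satisfies
\begin{equation}
\frac{\dd U}{\dd\beta}=\beta\,\frac{(\hat v^2-\beta^2)(1+\hat u^2-\beta^2)}{v^2-\beta^2},\qquad U(\pm\hat v)=0 .
\end{equation}
An integration by parts then gives Eq.~\eqref{J}, with $\Phi$ defined by Eq.~\eqref{Phiint}.

Finally, write $U(\beta)=U(z)+[U(\beta)-U(z)]$ in Eq.~\eqref{Phiint}. The first piece gives the logarithmic term of Eq.~\eqref{Phi}. The polynomial part of the second piece gives $-\kappa\hat vz+\hat vz^3/2-5\hat v^3z/6$. The rest gives the dilogarithms, because for ${\rm Im}\,z>0$
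\begin{equation}
\frac{\partial}{\partial\beta}\Li\!\left(\frac{z-\beta}{z\pm v}\right)=\frac{1}{z-\beta}\ln\frac{v\pm\beta}{v\pm z}.
\end{equation}

\section{The polarization for a general equation of state}\label{appC}

Consider a fluid with constant $0<w<1$ and sound speed $c_s=\sqrt w$. Then $a\propto\tau^n$ with $n=2/(1+3w)>1/2$, so Eq.~\eqref{chi} again forces $\chi=0$. The regular potential is
\begin{equation}
T_\phi\propto x^{-n-1/2}J_{n+1/2}(c_sx)\propto\int_{-c_s}^{c_s}\dd\alpha\,(c_s^2-\alpha^2)^ne^{-i\alpha x},
\end{equation}
where $J_{n+1/2}$ is a Bessel function. The decaying $T_D$ has the same density multiplied by $2/(1-\alpha^2)$. Appendix~\ref{appA} now gives
\begin{equation}
\left[\partial_x^2+1-\frac{2\eta}{x}-\frac{\ell(\ell+1)}{x^2}\right](x^nI^A)=x^nf,\qquad \ell=n-1,\qquad \eta=8ng_0\lambda^A .
\end{equation}

The source has the form $f=f_{\rm e}+\eta f_{\rm o}$, where $f_{\rm e}$ and $f_{\rm o}$ are real and independent of $\eta$. Since the transfer functions are even, $f_{\rm e}$ is even in $x$ and $f_{\rm o}$ is odd. The function $xf$ is entire and obeys
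\begin{equation}\label{type}
|xf|\le{\rm const}\,(1+|x|)^3e^{c_s(u+v)|{\rm Im}\,x|}.
\end{equation}
For large real $x$, the function $x^nf$ is a combination of the terms $x^{-n}e^{ic_s(\pm u\pm v)x}$, up to $O(x^{-n-1})$.

The outgoing solution of unit amplitude follows from the integral for the confluent hypergeometric function of the second kind \cite[\S\S13.4, 33.2]{DLMF}:
\begin{equation}
H^+_{\ell,\eta}=\frac{e^{\pi\eta/2}\,x^{-\ell}e^{ix}}{2^\ell|\Gamma(n+i\eta)|}\int_0^\infty\dd t\,e^{-t}t^{\ell+i\eta}(t-2ix)^{\ell-i\eta}.
\end{equation}
As in Eq.~\eqref{Kdef}, the radiated power is proportional to $|\mathcal K_\eta|^2$, where $\mathcal K_\eta=\int_0^\infty\dd x\,H^+_{\ell,\eta}\,x^nf$.

Let $c_s(u+v)<1$, so that this integral converges, and insert a factor $e^{-\epsilon x}$. By Eq.~\eqref{type}, the integrand then decays exponentially throughout the first quadrant. We may rotate the contour to $x=is$ and let $\epsilon\to0$, which gives
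\begin{equation}
\mathcal K_\eta=-\frac{e^{\pi\eta/2}}{2^\ell|\Gamma(n+i\eta)|}\int_0^\infty\dd s\,s\,e^{-s}f(is)\int_0^\infty\dd t\,e^{-t}t^{\ell+i\eta}(t+2s)^{\ell-i\eta}.
\end{equation}
Here $f_{\rm e}(is)$ is real and $f_{\rm o}(is)$ is imaginary. The replacement $\eta\to-\eta$ therefore conjugates the double integral, and $|\mathcal K_\eta|^2=e^{2\pi\eta}|\mathcal K_{-\eta}|^2$. For a scalar spectrum that vanishes above $k_{\max}$, the late-time polarization in such an era is
\begin{equation}
\Pi=\tanh\frac{16\pi g_0}{1+3w}\qquad\text{for }k>2\sqrt w\,k_{\max},
\end{equation}
wherever the signal is nonzero. This reduces to Eq.~\eqref{UV} at $w=1/3$.

\end{document}
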